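\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{An elementary proof of Ellis's conjecture on five commutator identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ellis conjectured that five well-known identities generate all universal
relations among group commutators of any given weight. Donadze and Ladra
proved this in weight $4$, and Kochloukova recently proved it in every weight.
Both proofs are homological. We give a short proof, valid in every weight,
that uses only the five identities and changes of basis in a free group.
\end{abstract}

\maketitle

\section{Introduction}

Write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. A \emph{multiplicative Lie
algebra} \cite{Ellis} is a group with a binary operation $\{\ ,\ \}$ such that
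\begin{gather}
\{x,x\}=1, \tag{M1}\\
\{x,yz\}=\{x,y\}\;{}^y\{x,z\}, \tag{M2}\\
\{xy,z\}={}^x\{y,z\}\;\{x,z\}, \tag{M3}\\
\{\{y,x\},{}^xz\}\,\{\{x,z\},{}^zy\}\,\{\{z,y\},{}^yx\}=1, \tag{M4}\\
{}^z\{x,y\}=\{{}^zx,{}^zy\}. \tag{M5}
\end{gather}
Any group with $\{x,y\}=[x,y]$ is an example.

Let $L=\mathcal L(P)$ be the free multiplicative Lie algebra on a group $P$.
Thus $P$ is a subgroup of $L$, and every group homomorphism from $P$ to a
multiplicative Lie algebra extends uniquely to a morphism on $L$. In
particular, the identity of $P$ extends to a homomorphism $\theta\colon L\to P$
with $\theta\{x,y\}=[\theta x,\theta y]$. Let $\Gamma_n(P)$ be the subgroup of
$L$ generated by the elements $\{\dots\{\{a_1,a_2\},a_3\},\dots,a_n\}$ with
$a_i\in P$. Then $\theta$ restricts to a surjection
$\theta_n\colon\Gamma_n(P)\to\gamma_n(P)$ onto the $n$th term of the lower
central series. We prove the following statement, conjectured by Ellis.

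\begin{theorem}
If $P$ is a free group, of any rank, then
$\theta_n\colon\Gamma_n(P)\to\gamma_n(P)$ is an isomorphism for every $n\ge1$.
\end{theorem}

\subsection*{Previous results}
Ellis \cite{Ellis} proved the cases $n=2$ and $n=3$; the case $n=2$ goes back
to Miller \cite{Miller}. The case $n=4$ is the main theorem of Donadze and
Ladra \cite{DL}. Their proof uses the case $n=3$, calculations in nonabelian
tensor products, and the group $H_3(P_{ab})$.

Kochloukova \cite{K} proved the theorem for all $n$ in September 2026. Her
proof uses the Brown--Loday exact sequence for the nonabelian exterior product,
the Igusa--Orr theorem that $H_3(P/\gamma_n(P))$ is torsion-free, a spectral
sequence comparison of discrete and pro-$p$ homology, and Ellis's description
of $\ker\theta_n$ as an intersection of iterated commutator subgroups. She also
treats finitely generated parafree groups with $H_2=H_3=0$, which we do not
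consider.

\subsection*{What is new}
The new contribution is the proof. We show that, in finite rank, $\Gamma_n(P)$
lies in a subgroup of $L$ with explicit generators whose images under $\theta$
are freely independent. Injectivity of $\theta_n$ is then immediate. The
argument is the same for every $n$ and does not assume the lower cases. It uses
no homology, tensor products or completions, and it does not use the
Magnus--Witt theorem. It also gives an explicit free basis of $\Gamma_n(P)$ in
finite rank.

We obtain the generators by removing generators of weight less than $n$, one at
a time. This is modelled on Lazard elimination in free Lie algebras
\cite[Ch.~II, \S2.9]{Bourbaki}. Bases of commutator type for subgroups of free
groups are also well known (see \cite{Hurley}), and we claim no novelty for
Lemma~\ref{free}. The main point is Lemma~\ref{elim}, which shows that the five
identities suffice to carry out the elimination inside $L$.

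\section{Consequences of the axioms}

The following identities are due to Ellis \cite{Ellis}:
\begin{gather}
\{y,x\}=\{x,y\}^{-1}={}^x\{x^{-1},y\}, \label{anti}\\
{}^{\{x,y\}}\{a,b\}={}^{[x,y]}\{a,b\}, \label{conj}\\
\{[x,y],z\}=[\{x,y\},z],\qquad \{z,[x,y]\}=[z,\{x,y\}]. \label{swap}
\end{gather}
For completeness we derive them. By (M2) and (M3), $\{x,1\}=\{1,x\}=1$. Then
\eqref{anti} follows from
\[
1=\{xy,xy\}={}^x(\{y,x\}\{x,y\}),\qquad
1=\{xx^{-1},y\}={}^x\{x^{-1},y\}\,\{x,y\}.
\]
Expanding $\{xa,yb\}$ by (M2) and (M3) in the two possible orders and
cancelling gives ${}^{xy}\{a,b\}\,\{x,y\}=\{x,y\}\;{}^{yx}\{a,b\}$. This is
\eqref{conj}, since by (M5) every bracket has the form ${}^{yx}\{a,b\}$.
Finally, put $c=\{x,y\}$. Expanding both sides of
$\{x,y\cdot y^{-1}zy\}=\{x,zy\}$ gives $c\,\{{}^yx,z\}=\{x,z\}\;{}^zc$. Since
$x=[x,y]\cdot{}^yx$, we get from (M3) and \eqref{conj}
\[
\{x,z\}=c\,\{{}^yx,z\}\,c^{-1}\,\{[x,y],z\}=\{x,z\}\,[z,c]\,\{[x,y],z\}.
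\]
This proves the first identity in \eqref{swap}, and the second is its inverse.

By \eqref{anti} and (M5), axiom (M4) can be written as
\begin{equation}\label{jac}
{}^x\{\{x^{-1},y\},z\}\cdot{}^z\{\{z^{-1},x\},y\}\cdot{}^y\{\{y^{-1},z\},x\}=1.
\end{equation}

For subgroups $U,V$ of $L$, let $\{U,V\}$ be the subgroup generated by all
$\{u,v\}$ with $u\in U$ and $v\in V$.

\begin{lemma}\label{basic}
\textup{(a)} Suppose that the subgroups $U=\langle S\rangle$ and
$V=\langle T\rangle$ normalize a subgroup $N$ of $L$. If $\{s,t\}\in N$ for all
$s\in S$ and $t\in T$, then $\{U,V\}\subseteq N$.

\textup{(b)} For all $g\in L$ and $h\in\{L,L\}$ we have
${}^gh={}^{\theta(g)}h$.
\end{lemma}

\begin{proof}
(a) For fixed $v$, the elements $u\in U$ with $\{u,v\}\in N$ form a subgroup,
by (M3) and \eqref{anti}. By \eqref{anti}, the same holds in the other
variable.

(b) The subgroup $\{L,L\}$ is normal by (M5), so its centralizer $C$ is normal.
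Give $L/C$ the commutator bracket. By \eqref{conj}, the projection
$\pi\colon L\to L/C$ is a morphism of multiplicative Lie algebras. So is
$\pi|_P\circ\theta$. They agree on $P$, so they are equal.
\end{proof}

\section{Formal commutators}

Each element of $P$ is a \emph{formal commutator} of weight $1$. If $s$ and $t$
are formal commutators of weights $|s|$ and $|t|$, then the ordered pair
$(s,t)$ is a formal commutator of weight $|s|+|t|$.

A formal commutator $t$ contains $|t|-1$ pairs of parentheses. For
$1\le k\le|t|$, define $t_k\in L$ by reading $k-1$ of these pairs as
$\{\ ,\ \}$ and the others as $[\ ,\ ]$. For example, if $t=((a,b),c)$ with
$a,b,c\in P$, then
\[
t_1=[[a,b],c],\qquad t_2=\{[a,b],c\}=[\{a,b\},c],\qquad t_3=\{\{a,b\},c\}.
\]
\emph{The element $t_k$ does not depend on which pairs are chosen.} Indeed, the
pairs of parentheses are the vertices of a tree, each joined to the pair
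immediately enclosing it. By \eqref{swap}, exchanging the readings of two
adjacent vertices does not change the value. The transpositions along the edges
of a finite tree generate all permutations of its vertices, so all choices give
the same value.

Whenever we write $t_k$, it is understood that $k\le|t|$. From the definition,
$\theta(t_k)=t_1$ and
\begin{equation}\label{rule}
\{s_i,t_j\}=(s,t)_{i+j},\qquad [s_i,t_j]=(s,t)_{i+j-1}.
\end{equation}
If $m=\lceil(i+j)/2\rceil$, then $(t,t)_{i+j}$ is either $\{t_m,t_m\}$ or
$[t_m,t_m]$. Hence
\begin{equation}\label{self}
\{t_i,t_j\}=1.
\end{equation}
Put $\bar a=a^{-1}$ for $a\in P$, and $\overline{(s,t)}=(t,s)$. Then
$|\bar t|=|t|$ and $\bar t_k=t_k^{-1}$.

For a set $B$ of formal commutators, define subgroups $H_k(B)$ of $L$
recursively for $k\ge1$. The group $H_k(B)$ is generated by
\begin{itemize}
\item the elements $b_k$ with $b\in B$ and $|b|\ge k$, and
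\item the elements $\{u,v\}$ with $u\in H_p(B)$, $v\in H_q(B)$, $p,q\ge1$ and
$p+q=k$.
\end{itemize}
Thus $H_1(B)=\langle b_1:b\in B\rangle\subseteq P$, and
$\theta(H_k(B))\subseteq H_1(B)$ for all $k$. For $k\ge2$ we have
$H_k(B)\subseteq\{L,L\}$, since the outermost pair of parentheses in $b$ may be
read as $\{\ ,\ \}$.

\begin{lemma}\label{norm}
\textup{(a)} Let $g\in P$. If ${}^gb_k\in H_k(B)$ for all $b\in B$ and all
$k\le|b|$, then ${}^gH_k(B)\subseteq H_k(B)$ for all $k$.

\textup{(b)} $H_i(B)$ normalizes $H_k(B)$ for all $i\ge1$ and $k\ge2$.
\end{lemma}

\begin{proof}
Part (a) follows from (M5) by induction on $k$. For (b), let $g\in H_1(B)$ and
$b\in B$. Then ${}^gb_1\in H_1(B)$, and for $k\ge2$ formula \eqref{rule} gives
\[
{}^gb_k=[g,b_k]\,b_k=\{g,b_{k-1}\}\,b_k\in H_k(B).
\]
So $H_1(B)$ normalizes $H_k(B)$, by (a). Now apply Lemma~\ref{basic}(b).
\end{proof}

\section{Eliminating one generator}

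Let $B$ be a set of formal commutators and let $x\in B$. To \emph{eliminate}
$x$ is to replace $B$ by the set $B'$ of all terms of the infinite sequences
\begin{equation}\label{seq}
y,\quad (x,y),\quad (\bar x,(x,y)),\quad (x,(\bar x,(x,y))),\quad\dots
\qquad(y\in B,\ y\ne x),
\end{equation}
in which $x$ and $\bar x$ alternate.

Call $B$ \emph{independent} if the family $(b_1)_{b\in B}$ is a free basis of
the subgroup $H_1(B)$ of $P$.

\begin{lemma}\label{free}
If $B$ is independent, then so is $B'$.
\end{lemma}

\begin{proof}
The conjugates $x_1^{\,i}y_1x_1^{-i}$, for $i\in\mathbb Z$ and $y\in B$,
$y\ne x$, are freely independent, because no letter $y_1^{\pm1}$ cancels when a
reduced word in them is written out. Fix $y$, put $e_i=x_1^{\,i}y_1x_1^{-i}$,
and let $w_0,w_1,\dots$ be the values $t_1$ of the successive terms $t$ of
\eqref{seq}. It suffices to show that the $w_r$ form a free basis of
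$\langle e_i:i\in\mathbb Z\rangle$.

We have $w_0=e_0$ and $w_{r+1}=w_r^*w_r^{-1}$, where $w_r^*$ is obtained from
$w_r$ by adding $(-1)^r$ to the index of each letter $e_i$. Let $E_r$ be the
list of the $e_i$ with $-\lfloor r/2\rfloor\le i\le\lceil r/2\rceil$. By
induction, $w_r$ is a word in $E_r$ in which the first and last letters of
$E_r$ each occur exactly once. So $w_{r+1}=u\,e^{\pm1}v$, where $e$ is the one
letter of $E_{r+1}$ that is not in $E_r$, and $u,v\in\langle E_r\rangle$.
Replacing $e$ by $w_{r+1}$ is therefore a change of free basis. By induction,
$w_0,\dots,w_r$ is a free basis of $\langle E_r\rangle$ for every $r$, and the
claim follows.
\end{proof}

\begin{lemma}\label{elim}
$H_k(B)\subseteq H_k(B')$ for every $k>|x|$.
\end{lemma}

\begin{proof}
For all $k\ge1$ put $N_k=H_k(B')$. Put $U_k=\langle x_k\rangle$ if $k\le|x|$,
and $U_k=1$ otherwise. Every $b\in B'$ is followed in \eqref{seq} by two terms
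\[
c=(z,b)\in B',\qquad d=(\bar z,c)\in B',\qquad
\text{where $z=x$ or $z=\bar x$.}
\]
We use this notation in Steps 1 and 2.

\smallskip
\emph{Step 1: for $k\ge2$, all the groups $U_i$ and $N_i$ normalize $N_k$.}
For the $N_i$ this is Lemma~\ref{norm}(b). Let $b\in B'$, and put
$g=z_1=x_1^{\pm1}$. For $1\le j\le|b|$, formula \eqref{rule} gives
\[
{}^gb_j=c_jb_j,\qquad {}^{g^{-1}}c_j=d_jc_j .
\]
Conjugating the first equation by $g^{-1}$ gives
${}^{g^{-1}}b_j=(d_jc_j)^{-1}b_j$. So the conjugates of $b_j$ by both $x_1$ and
$x_1^{-1}$ lie in $N_j$. By Lemma~\ref{norm}(a), $x_1$ normalizes $N_k$. By
Lemma~\ref{basic}(b), so does every $x_i$.

Step 1 supplies the normalizing hypothesis for each use of
Lemma~\ref{basic}(a) in the rest of this proof.

\smallskip
\emph{Step 2: $\{U_i,N_j\}\subseteq N_{i+j}$ for all $i,j\ge1$.}
We may assume $i\le|x|$, and we use induction on $j$. By Lemma~\ref{basic}(a),
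it suffices to show that $\{w,h\}\in N_{i+j}$ for every $w\in U_i$ and every
defining generator $h$ of $N_j$.

Suppose that $h=b_j$ with $b\in B'$. Then $\{z_i,b_j\}=c_{i+j}\in N_{i+j}$.
Since $z_i$ generates $U_i$, Lemma~\ref{basic}(a) gives $\{w,h\}\in N_{i+j}$.

Suppose that $h=\{u,v\}$ with $u\in N_p$, $v\in N_q$ and $p+q=j$. By
\eqref{jac},
\[
{}^{u^{-1}}\{h,w\}\cdot{}^w\{\{w^{-1},u^{-1}\},v\}\cdot
{}^v\{\{v^{-1},w\},u^{-1}\}=1 .
\]
By induction, $\{w^{-1},u^{-1}\}\in N_{i+p}$ and $\{v^{-1},w\}\in N_{i+q}$. By
the definition of $N_{i+j}$ and Step 1, the last two factors lie in $N_{i+j}$.
Hence so does the first, and so does $\{w,h\}$.

\smallskip
\emph{Step 3.} Put $M_k=\langle U_k,N_k\rangle$. By \eqref{self}, Step 2, the
inclusion $\{N_p,N_q\}\subseteq N_{p+q}$ and Lemma~\ref{basic}(a),
\[
\{M_p,M_q\}\subseteq N_{p+q}\subseteq M_{p+q}\qquad\text{for all }p,q\ge1.
\]
Also $b_k\in M_k$ for all $b\in B$, since every member of $B$ other than $x$
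belongs to $B'$. By induction on $k$, $H_k(B)\subseteq M_k$. Finally,
$M_k=N_k$ when $k>|x|$.
\end{proof}

\section{Proof of the theorem}

Once all generators of small weight have been eliminated, the brackets in the
definition of $H_n(B)$ are redundant.

\begin{lemma}\label{end}
If every member of $B$ has weight at least $n$, then
$H_n(B)=\langle b_n:b\in B\rangle$.
\end{lemma}

\begin{proof}
For $k\le n$ put $S_k=\langle b_k:b\in B\rangle$. We show by induction that
$H_k(B)=S_k$. For $k=1$ this is the definition, so let $2\le k\le n$. All the
groups $S_i$ have the same image under $\theta$, and $S_k\subseteq\{L,L\}$
normalizes itself. By Lemma~\ref{basic}(b), every $S_i$ normalizes $S_k$. For
$b,c\in B$ and $p+q=k$, formula \eqref{rule} now gives
\[
\{b_p,c_q\}=(b,c)_k=[b_1,c_k]\in S_k .
\]
By induction and Lemma~\ref{basic}(a),
$\{H_p(B),H_q(B)\}=\{S_p,S_q\}\subseteq S_k$. Hence $H_k(B)=S_k$.
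\end{proof}

\begin{proof}[Proof of the theorem]
Let $g\in\Gamma_n(P)$ with $\theta(g)=1$. An expression for $g$ in the
generators of $\Gamma_n(P)$ involves only finitely many elements of $P$. These
lie in $\langle X\rangle=H_1(X)$ for some finite subset $X$ of a free basis of
$P$. Hence $g\in H_n(X)$.

Start with $B=X$. As long as $B$ has a member of weight less than $n$,
eliminate a member of least weight. The weights in each sequence \eqref{seq}
strictly increase, so at every stage $B$ has only finitely many members of each
weight. Each elimination removes one member of least weight and adds only
members of greater weight. So the process stops after finitely many steps, at a
set $B$ all of whose members have weight at least $n$.

By Lemmas~\ref{elim} and~\ref{end},
\[
g\in H_n(X)\subseteq H_n(B)=\langle b_n:b\in B\rangle .
\]
Write $g$ as a reduced word in the $b_n$. Then $\theta(g)=1$ is the same word
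in the $b_1$. By Lemma~\ref{free}, $B$ is independent, so the word is empty and
$g=1$. Thus the surjection $\theta_n$ is injective.
\end{proof}

Taking $n=4$ gives the theorem of Donadze and Ladra.

\begin{remark}
If $P$ has finite rank, take $X$ to be a whole basis. The proof shows that
$\theta$ is injective on $H_n(B)\supseteq\Gamma_n(P)$. Each $b_1$ is a
commutator of weight at least $n$, so
$\theta(H_n(B))\subseteq\gamma_n(P)=\theta(\Gamma_n(P))$. Hence
$H_n(B)=\Gamma_n(P)$, and $(b_n)_{b\in B}$ is a free basis of $\Gamma_n(P)$.
For example, if $P$ is free on $x,y$ and $n=4$, this basis is reached after
five eliminations: those of $x$, $y$, $(x,y)$, $(\bar x,(x,y))$ and
$(y,(x,y))$.
\end{remark}

\end{document}
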